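\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\logs}{|\log\sigma|}

\begin{document}

\title{On the noise-induced passage\\ through an unstable periodic orbit:\\
A short proof of the cycling law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

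\begin{abstract}
\noindent
When weak noise drives a planar system from a stable periodic orbit across a
surrounding unstable one, the crossing location follows a geometric law,
modulated by a periodicised Gumbel density whose position depends on the
logarithm of the noise intensity. We give a short, self-contained proof of this
theorem of Berglund and Gentz. It rests on two supersolutions. The first yields
the Fourier coefficients of the profile by the maximum principle. The second is
a Lyapunov function, which gives the random Poincar\'e map a spectral gap uniform
in the noise intensity. We obtain sharper error terms, correct an additive
constant in the original statement, and specify its dependence on the initial
condition and on the inner boundary.
\end{abstract}

\leftline{\small{\it Mathematical Subject Classification.\/}
60H10, 34F05 (primary), 60J05, 60F10 (secondary).}
\noindent{\small{\it Keywords and phrases.\/}
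Stochastic exit problem, characteristic boundary, cycling, Gumbel distribution,
maximum principle, Lyapunov function, quasistationary distribution.}

\section{Introduction}

A dynamical system perturbed by weak noise eventually escapes from the basin of
any attractor. The theory of Freidlin and Wentzell~\cite{FW} locates the escape
near the boundary points that are cheapest to reach. If the boundary is an
unstable periodic orbit, all its points are equally cheap, and finer information
is needed. This situation arises for phase slips of synchronised oscillators, in
stochastic resonance and in neuron models.

Day~\cite{Day90,Day92,Day94} found that the exit law then has no limit as the
noise intensity $\sigma$ tends to zero. It turns around the orbit by an angle
proportional to $\logs$, an effect called \emph{cycling}; see also Maier and
Stein~\cite{MS96}. Berglund and Gentz identified the rotating profile as a
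periodicised Gumbel density, first for a piecewise linear model~\cite{BG04} and
then in general~\cite[Theorem~2.4]{BG14}. Their theorem also keeps track of the
number of turns made before the exit, and gives the probability of each short
interval with a small \emph{relative} error. It is reformulated
in~\cite{Ber16}, and Bakhtin~\cite{Bak13} explained the Gumbel law for linear
one-dimensional equations in terms of Gaussian tails.

The only proof of the general theorem known to us is that of~\cite{BG14}. It
splits the dynamics into two Markov chains and studies the principal eigenvalue,
spectral gap and quasistationary distribution of each, using sample-path
estimates and a coupling. It then sums over translates of the optimal exit path.
The purpose of this paper is to replace that analysis by two differential
inequalities. We use one Markov chain and no sample-path estimate beyond the
large-deviation principle on bounded time intervals. No result of~\cite{BG14} is
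used, and the four standard theorems we rely on are stated in the appendix.

Several ideas come from elsewhere. The random Poincar\'e map is taken
from~\cite{BG14}; see~\cite{BB17} for its spectral theory with several stable
orbits. Conditioning on a direct exit goes back to Day~\cite{Day92}, and the
logarithmic transformation to Fleming~\cite{Fle78}. Bakhtin and
\'Swi\k{e}ch~\cite{BS16} combine the two for non-characteristic boundaries by
means of gradient estimates, which our first supersolution allows us to avoid.
Lemma~\ref{lem_linear} is a Fourier version of the Gaussian computation
in~\cite{Day90,Bak13}. Building supersolutions from concave functions of
solutions is familiar from Hardy inequalities~\cite{DFP14}, and the
decomposition into excursions is that of~\cite{FW}.

Section~\ref{sec_res} describes the system and states the result.
Section~\ref{sec_ld} collects the large-deviation estimates. The two
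supersolutions are constructed in Sections~\ref{sec_un} and~\ref{sec_mc}, and
Section~\ref{sec_el} completes the proof.

\section{Results}
\label{sec_res}

\subsection{Stochastic differential equations with an unstable periodic orbit}

The theorem of~\cite{BG14} is stated in polar-type coordinates $x=(r,\ph)$, in
which the stable orbit is $\{r=-1\}$ and the unstable one is $\{r=1\}$. We start
from the equation in these coordinates,
\begin{equation}
\label{sde}
\mathrm dX_t=f_\sigma(X_t)\dd t+\sigma g_\sigma(X_t)\dd W_t\;,
\qquad X_t=(r_t,\ph_t)\;,
\end{equation}
on the strip $\cS=(-L,1)\times\R$, where $L>1$. The coefficients are continuous,
$1$-periodic in $\ph$ and defined on a neighbourhood of $\overline\cS$. They
satisfy $f_\sigma=f+\cO(\sigma^2)$ and $g_\sigma=g+\cO(\sigma^2)$, with the
following properties.
\begin{itemize}
\item[(H1)] $f=(f_r,f_\ph)$ and $g$ are of class $C^1$, and $D=gg^{\rm T}$ is
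uniformly elliptic.
\item[(H2)] $f_\ph>0$. Furthermore $f_r<0$ for $|r|<1$, and $f_r>0$ for
$-L\le r<-1$.
\item[(H3)] There are $\lambda_\pm,T_\pm>0$ such that, as $r\to\pm1$,
\[
f_r=\pm\lambda_\pm(r\mp1)+\cO\bigl((r\mp1)^2\bigr)\;,\qquad
f_\ph=1/T_\pm+\cO\bigl((r\mp1)^2\bigr)\;,
\]
and $\partial_rf_r=\lambda_++\cO(r-1)$ as $r\to1$.\footnote{For a planar vector
field of class $C^2$, as in~\cite{BG14}, this last expansion holds if the
coordinates are affine in $r$ near the unstable orbit. It is used only in
Lemma~\ref{lem_phase}, whose conclusion is unaffected by changes of coordinates
of order $(r-1)^2$.}
\end{itemize}
We write $\Lambda=\lambda_+T_+$ for the expansion exponent per turn, and $\tau$
for the first-exit time from $\cS$, at which the process is killed. Our object is
the law of $\ph_\tau\in\R$ on the event $\{r_\tau=1\}$.

\subsection{First ingredient: Large deviations}

The action of a path $\gamma$ and the associated Hamiltonian are
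\[
I(\gamma)=\frac12\int(\dot\gamma-f(\gamma))\cdot
D(\gamma)^{-1}(\dot\gamma-f(\gamma))\dd t\;,\qquad
\tfrac12\,p\cdot D(x)p+f(x)\cdot p\;.
\]
A \emph{connection} is a path $\gamma:\R\to\overline\cS$ along which $r\to\pm1$
as $t\to\pm\infty$. The following is~\cite[Assumption~2.3]{BG14} without its
transversality condition, which we do not need.

\begin{assump}
\label{ass_min}
Up to time shifts and translations $\ph\mapsto\ph+1$, a unique connection
$\gamma_\infty$ minimises $I$. It is the projection of a zero-energy Hamiltonian
orbit along which $p\to0$ as $t\to\pm\infty$.
\end{assump}

We fix one translate $\gamma_\infty$ and set $H=I(\gamma_\infty)$. Let $H_L$ be
the infimum of $I$ over paths from $\{r=-1\}$ to $\{r=-L\}$. The next condition
says that the process leaves through the unstable orbit rather than through the
inner edge of the coordinate chart. It is tacit in~\cite{BG14} (see
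Section~\ref{ssec_disc}), and its analogues are explicit in~\cite{Ber16,BB17}.

\begin{assump}
\label{ass_conf}
$H_L>H$.
\end{assump}

\subsection{Second ingredient: Random Poincar\'e maps}

Let $\tau_n=\inf\{t>0\colon\ph_t=n\}$. The random Poincar\'e map is the Markov
chain on $(-L,1)$ with substochastic kernel
\[
(K\psi)(r)=\EE^{r,0}\bigl[\psi(r_{\tau_1});\,\tau_1<\tau\bigr]\;.
\]
We will see that for small $\sigma$ it has a simple positive eigenvalue
$\lambda_0$ dominating the rest of its spectrum, the \emph{principal eigenvalue}.
The probability measure $\pi_0$ with $\pi_0K=\lambda_0\pi_0$ is the
\emph{quasistationary distribution}. Under $\pi_0$, the exit law gets multiplied
by $\lambda_0$ at each turn, so it is determined by the law of $\ph_\tau$
modulo~$1$. Two tasks remain: to find this wrapped law, and to show that the
initial condition is forgotten even by events of exponentially small
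probability.

\subsection{Main result: Cycling}

Let $h$ be the periodic solution of $h'=2\Lambda h-T_+D_{rr}(1,\ph)$, that is,
\[
h(\ph)=T_+\int_0^\infty\e^{-2\Lambda s}D_{rr}(1,\ph+s)\dd s\;.
\]
By Lemma~\ref{lem_phase} below, $(1-r)\e^{\Lambda\ph}/h(\ph)$ has a limit $p_*>0$
along $\gamma_\infty$. We parametrise the unstable orbit by
\begin{equation}
\label{theta}
\theta(\ph)=\Lambda\ph-\tfrac12\log h(\ph)-\log p_*\;.
\end{equation}
Then $\theta'=T_+D_{rr}(1,\cdot)/(2h)>0$ and
$\theta(\ph+1)=\theta(\ph)+\Lambda$. The Gumbel density and the cycling profile
are
\[
A(x)=\exp\bigl\{-2x-\tfrac12\e^{-2x}\bigr\}\;,\qquad
Q_\Lambda(x)=\sum_{n\in\Z}A\bigl(\Lambda(n-x)\bigr)\;.
\]

\begin{theorem}[Main result]
\label{thm_main}
Under {\rm(H1)--(H3)} and Assumptions~\ref{ass_min} and~\ref{ass_conf},
\begin{equation}
\label{main_rate}
\lim_{\sigma\to0}\sigma^2\log(1-\lambda_0)=-H\;.
\end{equation}
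Moreover, there are $c,C,\rho_0>0$ such that for each $\Delta\in(0,1)$, as
$\sigma\to0$,
\begin{multline}
\label{main}
\PP^{r_0,0}\Bigl\{r_\tau=1,\ \frac{\theta(\ph_\tau)}{\Lambda}\in[t,t+\Delta]\Bigr\}\\
=\Lambda(1-\lambda_0)\lambda_0^t\int_t^{t+\Delta}
Q_\Lambda\Bigl(\frac{\logs}{\Lambda}-s\Bigr)\dd s\;\bigl[1+o(1)+R\bigr]
\end{multline}
uniformly in $t\in\R$ and $|r_0+1|\le\rho_0$, where
\begin{equation}
\label{main_R}
|R|\le C\e^{C(r_0+1)^2/\sigma^2}\min\bigl\{1,\sigma^{-C}\e^{-ct}\bigr\}\;.
\end{equation}
\end{theorem}

The formulation of~\cite{BG14} involves an auxiliary level $1-\delta$. Let $s^*$
be an angle at which a translate of $\gamma_\infty$ crosses this level, and put
\[
\theta_\delta(\ph)=\Lambda(\ph-s^*)
-\frac12\log\frac{\delta^2h(\ph)}{h(s^*)^2}\;.
\]

\begin{cor}[Theorem of Berglund and Gentz]
\label{cor_BG}
For all sufficiently small $\delta,\Delta>0$ there is $\sigma_0>0$ such that for
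$\sigma<\sigma_0$, $|r_0+1|\le\rho_0$ and all $t$,
\begin{multline*}
\PP^{r_0,0}\Bigl\{r_\tau=1,\ \frac{\theta_\delta(\ph_\tau)}{\Lambda}\in[t,t+\Delta]\Bigr\}
=\Delta\,C_0(\sigma)\,\lambda_0^t\,
Q_\Lambda\Bigl(\frac{\logs}{\Lambda}-t+\cO(\delta)\Bigr)\\
\times\Bigl[1+\cO\bigl(\e^{C(r_0+1)^2/\sigma^2}\e^{-ct/\logs}\bigr)
+\cO(\delta)+\cO(\Delta)\Bigr]\;.
\end{multline*}
Here $C_0(\sigma)=\Lambda(1-\lambda_0)$, and the implied constants depend only on
the equation.
\end{cor}

\subsection{Discussion}
\label{ssec_disc}

Corollary~\ref{cor_BG} is~\cite[Theorem~2.4]{BG14}, with $\cO(\delta)+\cO(\Delta)$
in place of $\cO(\delta|\log\delta|)+\cO(\Delta^\beta)$ and with an explicit
$C_0$. It departs from the printed statement (we refer to the version of July
2013) in three respects, in each of which that statement needs amending.

\begin{itemize}
\item {\bf The additive constant in $\theta$:} Our $h$ is $T_+$ times the
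function $h^{\rm per}$ of~\cite{BG14}, and the parametrisation printed there
equals $\theta_\delta+\Lambda s^*+\frac12\log(2/T_+)$. The extra constant has to
be removed. Indeed, $s^*$ keeps winding around the circle as $\delta\to0$, while
the exit law does not depend on $\delta$ and $Q_\Lambda$ is not constant.

\item {\bf The initial condition:} In~\cite{BG14}, $r_0$ is taken sufficiently
close to $-1$. If $r_0+1=\cO(\sigma)$, our transient term is the printed one,
$\cO(\e^{-ct/\logs})$. For fixed $r_0$, an exponentially large factor cannot be
avoided. To see this, let $(r_0,0)$ lie on a translate of $\gamma_\infty$; such
$r_0$ accumulate at $-1$. From there the unstable orbit can be reached at a cost
less than $H$. By the large-deviation lower bound, some bounded range of $t$ has
probability at least $\e^{-(H-a)/\sigma^2}$ with $a>0$, whereas
$C_0=\e^{-(H+o(1))/\sigma^2}$.

\item {\bf The inner boundary:} Sections~\ref{sec_ld} and~\ref{sec_mc} do not
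use Assumption~\ref{ass_conf}, and show that
$\sigma^2\log(1-\lambda_0)\to-\min\{H,H_L\}$. The assertion of~\cite{BG14} on
$\lambda_0$ is thus false if $H_L<H$. We do not treat the exit law in the
borderline case $H_L=H$.
\end{itemize}

\paragraph{Notation.}
The letters $c,C$ stand for positive constants which depend only on the equation
and may change from line to line. We always take $\sigma$ small in terms of all
other fixed parameters. Periodic sets and functions are regarded as living on the
compact annulus $[-L,1]\times\R/\Z$. The generator of~\eqref{sde} is $\cL$, and a
function $v$ is \emph{harmonic} if $\cL v=0$. We write
\[
[F,G]=\sigma^2\nabla F\cdot g_\sigma g_\sigma^{\rm T}\nabla G\;,\qquad [F]=[F,F]\;,
\]
so that $\cL(FG)=F\cL G+G\cL F+[F,G]$ and
$\cL\phi(F)=\phi'(F)\cL F+\frac12\phi''(F)[F]$. Differential inequalities are
meant almost everywhere; see~(A1) in the appendix.

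\section{Large deviations}
\label{sec_ld}

\subsection{The optimal path}

\begin{lemma}[Asymptotic phase]
\label{lem_phase}
Along $\gamma_\infty$ we have $|r|<1$, and there is $p_*>0$ such that
$(1-r)\e^{\Lambda\ph}/h(\ph)=p_*\bigl(1+\cO(1-r)\bigr)$ as $r\to1$.
\end{lemma}

\begin{proof}
Since $\dot p=\cO(|p|)$, a momentum vanishing once would vanish identically, and
$\gamma_\infty$ would be a deterministic orbit. This contradicts~(H2). So every
piece of $\gamma_\infty$ has positive action, and minimality forces $|r|<1$.

Put $y=1-r$. At large times, the energy relation gives $p_\ph=\cO(y^2+p_r^2)$.
With $\ph$ as time, Hamilton's equations read
$y'=\Lambda y-T_+D_{rr}(1,\ph)p_r+\cO(y^2+p_r^2)$ and
$p_r'=-\Lambda p_r+\cO(y^2+p_r^2)$. In terms of $a=y-hp_r$, they become
\[
a'=\Lambda a+\cO(a^2+p_r^2)\;,\qquad p_r'=-\Lambda p_r+\cO(a^2+p_r^2)\;.
\]
Thus $a^2-p_r^2$ is eventually nondecreasing. As it tends to $0$, we get
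$|a|\le|p_r|$, and $p_r\ne0$ because $y>0$. Now $p_r'=-\Lambda p_r+\cO(p_r^2)$
yields $p_r=p_*\e^{-\Lambda\ph}(1+\cO(\e^{-\Lambda\ph}))$ with $p_*\neq0$.
Integrating the equation for $a$ from $+\infty$ gives $a=\cO(\e^{-2\Lambda\ph})$.
The claim follows from $y=hp_r+a>0$.
\end{proof}

Let $d(x,x')$ be the infimum of $I$ over paths from $x$ to $x'$ in the annulus,
of any finite duration. It satisfies the triangle inequality, and
$d(x,x')\le C|x-x'|$, as one sees by following a segment at unit speed. Hence
\[
U_-(x)=d(\{r=-1\},x)\qquad\text{and}\qquad U_+(x)=d(x,\{r=1\})
\]
are Lipschitz. Motion along the periodic orbits is free. Therefore $U_-=H$ on
$\{r=1\}$, $U_+=H$ on $\{r=-1\}$, and $U_-+U_+\ge H$. Since
$(\dot r-f_r)^2\ge-4f_r\dot r$, moving against the radial drift has a positive
cost. So $H,H_L>0$, and $U_\pm>0$ for $|r|<1$.

\begin{lemma}[Points of minimal cost]
\label{lem_min}
If $|r|<1$ and $U_-(x)+U_+(x)=H$, then $x=(r,\ph)$ lies on a translate of
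$\gamma_\infty$.
\end{lemma}

\begin{proof}
Take connections passing through $x$ at time $0$, whose actions on $\R_\pm$ tend
to $U_\pm(x)$. By compactness and lower semicontinuity, a subsequence converges
locally uniformly to a path $\gamma$ with $I(\gamma)\le H$. For $\pm t\ge0$ we
have $U_\pm(\gamma_t)\le U_\pm(x)<H$. So $\gamma$ stays away from $\{r=1\}$ in
the past and from $\{r=-1\}$ in the future.

Since $I(\gamma)$ is finite, for each $T$ the distance on $[t,t+T]$ between
$\gamma$ and the deterministic orbit starting in $\gamma_t$ tends to $0$ as
$|t|\to\infty$. The flow attracts each set $\{r\le1-a\}$, $a>0$, uniformly to
$\{r=-1\}$. Hence $r\to-1$ in the past. In the future $r\to1$, since otherwise
$\gamma$ would come arbitrarily close to $\{r=-1\}$. Thus $\gamma$ is a minimising
connection, and Assumption~\ref{ass_min} applies.
\end{proof}

\subsection{Excursions}

For small $\rho>0$, let $B=\{|r+1|\le\rho\}$, and let $\tau_B$ be its hitting
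time. Starting in $B$, run the process until $|r+1|=2\rho$, and then until it
returns to $B$ or leaves $\cS$. We call this an \emph{attempt}. The path up to
time $\tau$ consists of finitely many successive attempts.

\begin{lemma}[Bounds on excursions]
\label{lem_exc}
Fix small $\rho,\delta>0$. The following bounds hold uniformly in the starting
point $x$.
\begin{enumerate}
\item[\rm(a)] The probability of leaving $\{-L<r<1-\delta\}$ through a given
closed periodic subset $F$ of its boundary before $\tau_B$ is at most
$\e^{-(d(x,F)-o(1))/\sigma^2}$.
\item[\rm(b)] $\PP^x\{r_\tau=1,\ \tau<\tau_B\}\le\e^{-(U_+(x)-o(1))/\sigma^2}$.
\item[\rm(c)] An attempt ends on $\{r=1\}$ with probability
$\e^{-(H+\cO(\rho))/\sigma^2}$, and on $\{r=-L\}$ with probability
$\e^{-(H_L+\cO(\rho))/\sigma^2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the compact set $\{-L\le r\le1-\delta,\ |r+1|\ge\rho\}$, $|f_r|$ is bounded
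below, and $f_r$ has constant sign on each component. A path staying there during
a long enough time $T$ thus has action larger than $\max d$. The paths which do
so, or reach $F$ within this set before time $T$, form a closed set, and~(a)
follows from the upper bound in~(A2). Taking $F=\{r=1-\delta\}$ with $\delta$
arbitrarily small gives~(b).

The upper bounds in~(c) follow from (a) and~(b), since $U_-=\cO(\rho)$ for
$|r+1|\le2\rho$. For the first lower bound, consider a path from $\{r=-1\}$ to
$\{r=1\}$ of action at most $H+\rho$, and its last point on the circle
$\{r=-1+2\rho\}$. Go from $x$ radially to this circle, along the circle to that
point, and then along the path, prolonged slightly beyond $r=1$. The total cost
is at most $H+C\rho$, and every sufficiently close path is an attempt ending on
$\{r=1\}$. Now use the lower bound in~(A2). The same construction works for
$\{r=-L\}$.
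\end{proof}

\section{Dynamics near the unstable orbit}
\label{sec_un}

For $k\in(2\pi/\Lambda)\Z$, the function $\e^{\ii k\theta}$ is periodic. The
Fourier coefficients of a direct exit are
\[
q_k(x)=\EE^x\bigl[\e^{\ii k\theta(\ph_\tau)};\ r_\tau=1,\ \tau<\tau_B\bigr]\;.
\]
They are harmonic for $-1+\rho<r<1$. The substitution $s=\frac12\e^{-2x}$ shows
that
\[
\hat A(k):=\int_\R\e^{\ii kx}A(x)\dd x=2^{-\ii k/2}\,\Gamma(1-\ii k/2)\;.
\]
In this section and in Section~\ref{ssec_wrap}, $k$ is fixed and constants may
depend on it. Our goal is the following estimate.

\begin{prop}[Gumbel law for a direct exit]
\label{prop_local}
Let $\Xi(\ph)=\delta\e^{\Lambda\ph}/(p_*h(\ph))$. For all small $\delta,\rho>0$,
all $\sigma<\sigma_0(k,\delta,\rho)$ and all $x=(1-\delta,\ph)$,
\[
\Bigl|\e^{-\ii k\logs}\,\frac{q_k(x)}{q_0(x)}-\hat A(k)\,\Xi(\ph)^{\ii k}\Bigr|
\le C\delta^{1/7}\;.
\]
\end{prop}

\subsection{The linear system}

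Introduce the variables
\[
z=\frac{1-r}{\sigma\sqrt{2h(\ph)}}\;,\qquad \zeta=z+4\;.
\]
We work in the collar $\{0<\sigma z<y_1\}$, where the small constant $y_1$ will
be chosen independently of $\sigma$, $\delta$ and $\rho$. There
$\sigma\zeta\le2y_1$. By~(H3) and the identities
$\theta'=\Lambda-h'/(2h)=T_+D_{rr}(1,\cdot)/(2h)$, both $[z]$ and $\cL\theta$
equal $\theta'/T_++\cO(\sigma\zeta)$, while
$\cL z=z\theta'/T_++\cO(\sigma\zeta^2)$. \emph{Throughout this section we divide
$\cL$ and $[\cdot,\cdot]$ by the function $[z]$.} This leaves harmonic functions
unchanged, and gives
\begin{equation}
\label{normal}
[z]=1\;,\qquad \cL z=z+\cO(\sigma\zeta^2)\;,\qquad
\cL\theta=1+\cO(\sigma\zeta)\;,\qquad [\theta]=\cO(\sigma^2)\;.
\end{equation}
So $\cL$ is a perturbation of $\frac12\partial_z^2+z\partial_z+\partial_\theta$.
For this model, the probability of reaching $z=0$ is
$w_0(z)=\operatorname{erfc}(z)$, which solves $\frac12w_0''+zw_0'=0$. The drift
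conditioned on that event is $b=z+w_0'/w_0$.

\begin{lemma}[Linear system]
\label{lem_linear}
For $z\ge0$ we have $-C\zeta\le b\le-\zeta/9$. The equation
$\frac12m''+bm'+\ii km=0$ has a bounded solution with $m(0)=1$,
$|m'|\le C/\zeta$ and $z^{-\ii k}m(z)\to\Gamma(1-\ii k/2)$ as $z\to\infty$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the mean with respect to the probability density
on $\{s>0\}$ proportional to $\e^{-2zs-s^2}$. Then $\langle s\rangle\le C/\zeta$,
and
\[
-\frac{w_0'}{w_0}=2z+2\langle s\rangle
=\Bigl(\int_0^\infty\e^{-2zs-s^2}\dd s\Bigr)^{-1}\ge\max\{2z,1\}\;.
\]
Hence $C\zeta\ge-b\ge\max\{z,\frac12\}\ge\zeta/9$.

The operator $\frac12\partial_z^2+z\partial_z$ maps $\e^{-(z+s)^2}$ to
$-\partial_s(s\e^{-(z+s)^2})$. Integrating by parts, we see that
$F_k(z)=\int_0^\infty s^{-\ii k}\e^{-(z+s)^2}\dd s$ solves
$\frac12F_k''+zF_k'+\ii kF_k=0$. Therefore
\[
m(z)=\frac{F_k(z)}{F_k(0)\,w_0(z)}
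=\frac{\sqrt\pi}{\Gamma((1-\ii k)/2)}\,\langle s^{-\ii k}\rangle
\]
is a bounded solution with $m(0)=1$. The $z$-derivative of
$\langle s^{-\ii k}\rangle$ is $-2$ times the covariance of $s^{-\ii k}$ and $s$,
so its modulus is at most $4\langle s\rangle$. As $z\to\infty$, the law of $2zs$
tends to the standard exponential law, so that
$(2z)^{-\ii k}\langle s^{-\ii k}\rangle\to\Gamma(1-\ii k)$. The duplication
formula for $\Gamma$ gives the stated limit.
\end{proof}

\subsection{The nonlinear system}

Let $w$ be the harmonic function in the collar with the same boundary values as
$w_0(z)$, and let $\ell=\log(w/w_0)$. For a positive function $v$, write
$\cL^vF=\cL F+[\log v,F]$, so that $\cL(vF)=v\cL^vF+F\cL v$. By~\eqref{normal}
and Lemma~\ref{lem_linear},
\begin{equation}
\label{Lw0}
\cL w_0/w_0=\cO(\sigma\zeta^3)\;,\qquad
\cL^{w_0}z=b+\cO(\sigma\zeta^2)\;,\qquad
\cL^{w_0}\theta=1+\cO(\sigma\zeta)\;.
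\end{equation}
The constants in the next two lemmas do not depend on $y_1$, provided it is small
enough.

\begin{lemma}[A priori bound]
\label{lem_apriori}
In the collar, $|\ell|\le C\sigma\zeta^3$.
\end{lemma}

\begin{proof}
For $M\ge1$, let $w_\pm=w_0\e^{\pm M\sigma\zeta^3}$. By~\eqref{Lw0},
\[
\cL w_\pm/w_\pm=\pm M\sigma\,(3\zeta^2b+3\zeta)
+\cO\bigl((1+M^2\sigma\zeta)\,\sigma\zeta^3\bigr)\;.
\]
Since $b\le-\zeta/9$ and $\zeta\ge4$, we have $3\zeta^2b+3\zeta\le-\zeta^3/8$.
Choosing $M$ large and then $y_1$ small makes $\cL w_+\le0\le\cL w_-$. The
maximum principle gives $w_-\le w\le w_+$.
\end{proof}

We want to show that $q_k/w$ is close to $\Psi=\e^{\ii k\theta}m(z)$. Set
\[
G=[\ell]^{1/2}/\zeta\;,\qquad \eta=(\sigma\zeta)^{1/7}\;.
\]
The equation for $m$ and~\eqref{Lw0} give $\cL^{w_0}\Psi=\cO(\sigma\zeta)$. As
$\cL^w=\cL^{w_0}+[\ell,\cdot\,]$, $|m'|\le C/\zeta$ and
$[\theta]^{1/2}\le C/\zeta$, the Cauchy--Schwarz inequality yields
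\begin{equation}
\label{LPsi}
|\cL^w\Psi|\le C(\eta+G)\;,\qquad
\cL^wz=b+\cO(\sigma\zeta^2)+\cO(\zeta G)\;.
\end{equation}
We have no pointwise bound on $G$, and we need none, because $\ell$ itself
provides a barrier that absorbs it. Indeed, expanding the logarithms and using
$\cL w=0$, we find
\begin{equation}
\label{Lell}
\cL^w\ell=\tfrac12[\ell]-\cL w_0/w_0=\tfrac12\zeta^2G^2+\cO(\sigma\zeta^3)\;.
\end{equation}

\begin{lemma}[Barrier]
\label{lem_barrier}
There is a function $\Phi$ on the closed collar such that $0\le\Phi\le C\eta$ and
$\cL^w\Phi\le-(\eta+G)$.
\end{lemma}

\begin{proof}
The weight $\omega=\sigma^{-1/2}(\zeta+\sigma^{-1/7})^{-5/2}$, viewed as a
function of $z$, satisfies
\[
\omega\sigma\zeta^3\le(\sigma\zeta)^{1/2}\;,\qquad
\frac{\omega'^2}{\omega}\le C\sigma^{1/7}\;,\qquad
\frac1{\omega\zeta^2}\le C\bigl((\sigma\zeta)^{1/2}+\sigma^{1/7}\bigr)\;.
\]
All three quantities are thus $\cO(\eta)$, and so is $\omega\ell$ by
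Lemma~\ref{lem_apriori}. From~\eqref{LPsi} we get
$|\cL^w\omega|\le C\omega(1+G)$, and Young's inequality gives
$|[\omega,\ell]|\le\frac14\omega\zeta^2G^2+\omega'^2/\omega$. Together
with~\eqref{Lell}, this shows that
\[
\cL^w(\omega\ell)=\omega\cL^w\ell+\ell\cL^w\omega+[\omega,\ell]
\ge c\,\frac{G^2}{\eta}-C\eta(1+G)\ge2G-C\eta\;,
\]
where the last step uses Young's inequality and $\eta\le1$. Next, $\eta$ is
increasing and concave in $z$, and $b\le-\zeta/9$. So~\eqref{LPsi} gives
$\cL^w\eta\le-c\eta+C\eta G$ if $y_1$ is small. Hence $\Phi=M\eta-\omega\ell$
satisfies
\[
\cL^w\Phi\le-(cM-C)\eta-(2-CM\eta)G\;.
\]
Choose $M$ so large that $cM-C\ge1$ and $\Phi\ge0$, and then $y_1$ so small that
$CM\eta\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_local}]
Fix $y_1$ as above. By~\eqref{LPsi} and Lemma~\ref{lem_barrier},
\[
|\cL(q_k-w\Psi)|=w|\cL^w\Psi|\le-C\cL(w\Phi)\;.
\]
The difference $q_k-w\Psi$ vanishes on $\{z=0\}$. On $\{\sigma z=y_1\}$ it is
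bounded by $\e^{-c/\sigma^2}$, with $c$ independent of $\delta$ and $\rho$, by
Lemma~\ref{lem_exc}(b) and because $w=w_0$ there. The maximum principle, applied
to real and imaginary parts, gives
\[
|q_k-w\Psi|\le Cw\eta+2\e^{-c/\sigma^2}
\]
in the collar. On $\{r=1-\delta\}$ we have $\eta\le C\delta^{1/7}$, and
$w\ge\e^{-C\delta^2/\sigma^2}$ by Lemma~\ref{lem_apriori}. For small $\delta$ it
follows that $q_k/w=\Psi+\cO(\delta^{1/7})$. The case $k=0$ reads
$q_0/w=1+\cO(\delta^{1/7})$. Finally, $z\to\infty$ on this circle as
$\sigma\to0$, so that
$\Psi=\Gamma(1-\ii k/2)\e^{\ii k(\theta+\log z)}+o(1)$, and~\eqref{theta} gives
\[
\theta+\log z=\logs-\tfrac12\log2+\log\Xi\;.\qedhere
\]
\end{proof}

\section{The random Poincar\'e map}
\label{sec_mc}

From now on $\cL$ is again the generator of~\eqref{sde}. We measure the distances
to the two orbits by $\xi_\pm=1+|r\mp1|/\sigma$.

\subsection{A Harnack inequality and the exit rate}

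\begin{lemma}[Harnack inequality near the stable orbit]
\label{lem_harnack}
There is $\rho_1>0$ with the following property. Let $x=(r,\ph)$ and
$x'=(r',\ph')$ satisfy $\frac12\le\ph'-\ph\le2$, and suppose that
$\xi_-\le M\le\rho_1/\sigma$ at both points. If $v\ge0$ solves $\cL v=\mu v$,
with $0\le\mu\le1$, in the part of $\cS$ where the angle is less than
$\ph'+\frac12$, then $v(x')\le\e^{CM^2}v(x)$.
\end{lemma}

\begin{proof}
Let $N=\lceil8M^2\rceil$ and $s=T_-(\ph'-\ph)/N$, so that $s$ has order
$M^{-2}$. Let $\gamma$ be the affine path with $\gamma(0)=x$ and $\gamma(sN)=x'$.
The function $\tilde v(t,y)=v(\gamma(st)+\sigma\sqrt s\,y)$ is defined for
$0\le t\le N+1$ and $|y|<1$, if $\rho_1$ is small. It solves
\[
\partial_t\tilde v+\tfrac12g_\sigma g_\sigma^{\rm T}:\nabla_y^2\tilde v
+\frac{\sqrt s}{\sigma}(f_\sigma-\dot\gamma)\cdot\nabla_y\tilde v
-s\mu\tilde v=0\;.
\]
By~(H3), $f_\sigma-\dot\gamma=\cO(M\sigma)$ in this region, so all coefficients
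are bounded by $C$. Thus~(A3) gives $\tilde v(j+1,0)\le C\tilde v(j,0)$ for
$j=0,\dots,N-1$.
\end{proof}

To measure how likely an early exit is, we use
\[
u(x)=\EE^x\bigl[\e^{-\mu\tau}\bigr]\;,\qquad \mu=\sigma^3\;,\qquad \eps=u(-1,0)\;.
\]
The function $u$ is periodic, solves $\cL u=\mu u$, and equals $1$ on
$\partial\cS$.

\begin{lemma}[Bounds on the Laplace transform]
\label{lem_u}
We have $\sigma^2\log\eps\to-\min\{H,H_L\}$ and
\begin{equation}
\label{u_bounds}
\e^{-C\xi_+^2}\le u\le\eps\,\e^{C\xi_-^2}\;.
\end{equation}
Furthermore, for all $r\in(-L,1)$ and $n\ge1$,
\begin{equation}
\label{u_compare}
\PP^{r,0}\{\ph_\tau\le2\}\le Cu(r,0)\;,\qquad
u(r,0)\le1-(K^n1)(r)+\e^{-c\mu n}\;.
\end{equation}
\end{lemma}

\begin{proof}
The lower bound on $\eps$ follows from
$\eps\ge\e^{-\mu T}\PP^{-1,0}\{\tau\le T\}$ and~(A2), with $T$ large. For the
upper bound, note that $B$ is positively invariant under the deterministic flow.
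So an attempt lasts longer than $1$ with probability at least $\frac12$. The
Markov property at the end of the first attempt and Lemma~\ref{lem_exc}(c) give
\[
\max_Bu\le2\e^{-(\min\{H,H_L\}-C\rho)/\sigma^2}+(1-\mu/4)\max_Bu\;,
\]
and $\rho$ is arbitrarily small.

Since $\cL\xi_+=\cO(\xi_+)$ and $c\le[\xi_+]\le C$, we have
\[
\cL\e^{-M\xi_+^2}\ge(cM^2-CM)\,\xi_+^2\,\e^{-M\xi_+^2}\ge\mu\e^{-M\xi_+^2}
\]
for large $M$. The maximum principle gives the lower bound in~\eqref{u_bounds}.
The upper bound follows from Lemma~\ref{lem_harnack} and periodicity if
$\xi_-\le\rho_1/\sigma$, and from $u\le1$ and $\eps\ge\e^{-C/\sigma^2}$
otherwise.

By~(H2) and It\^o's formula, $\e^{ct-\ph_t}$ and $\e^{c\mu\ph_t-\mu t}$, stopped
at $\tau$, are supermartingales if $c$ is small. The first one gives
\[
\PP^{r,0}\{\ph_\tau\le2\}\le\PP^{r,0}\{\tau\le1/\mu\}+\e^{2-c/\mu}\le Cu(r,0)\;,
\]
by Markov's inequality and because $u\ge\e^{-C/\sigma^2}$. The second one gives
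$\EE^{r,0}[\e^{-\mu\tau_n};\tau_n<\tau]\le\e^{-c\mu n}$, which proves the last
bound.
\end{proof}

\subsection{A Lyapunov function}

We need a Lyapunov function for $K$ which dominates $u/\eps$ up to a power of
$\sigma$. It will be the product of a concave function of $u$ and of a small
power of the ratio of the distances to the two orbits. We begin with the second
factor.

\begin{lemma}[Radial drift]
\label{lem_chi}
Let $P_\pm=(r\mp1)^2+N\sigma^2$. There are constants $N\ge1$ and $c_1>0$ such
that $\chi=\frac12\log(P_-/P_+)+c_1\ph$ satisfies
\[
\cL\chi\le-c+C\,1_{\{\xi_-\le C\}}\;,\qquad [\chi]\le C(\xi_+^{-2}+\xi_-^{-2})\;.
\]
\end{lemma}

\begin{proof}
Let $\chi_0=\frac12\log(P_-/P_+)$. The second bound follows from
$|\chi_0'|\le P_+^{-1/2}+P_-^{-1/2}$. By (H2) and~(H3), $-f_r/(1-r^2)$ lies
between two positive constants. Since $\chi_0'=2(1-r^2+N\sigma^2)/(P_+P_-)$, for
fixed $N$ we get
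\[
\cL\chi_0\le-c\,\frac{(1-r^2)^2}{P_+P_-}+\tfrac12\sigma^2D_{rr}\chi_0''+o(1)\;,
\qquad \sigma^2|\chi_0''|\le\frac2N\;,
\]
with $c$ independent of $N$. Where $(r\mp1)^2\ge N\sigma^2/2$ for both signs, the
right-hand side is at most $-c/9+C/N+o(1)$. Fix $N$ such that $C/N\le c/18$. Where
$(r-1)^2\le N\sigma^2/2$, we have $\sigma^2\chi_0''\le-2/(9N)+o(1)$, so that
$\cL\chi_0$ is again bounded above by a negative constant. In the remaining
region, $\xi_-\le C$ and $\cL\chi_0\le C$. It remains to take $c_1$ small.
\end{proof}

\begin{prop}[Lyapunov function]
\label{prop_lyap}
There are a constant $\kappa>0$ and a function $V$ on $(-L,1)$ such that
\begin{equation}
\label{V_bounds}
KV\le\e^{-c}V+C\;,\qquad
c\,\xi_-^\kappa\le V\le\e^{C\xi_-^2}\;,\qquad
u(\cdot,0)\le\sigma^{-C}\eps V\;.
\end{equation}
\end{prop}

\begin{proof}
Put
\[
S=\log(u+\eps)\;,\qquad\alpha=5-S\;,\qquad\beta=4+S-\log\eps\;,\qquad
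j=\frac1\alpha+\frac1\beta\;.
\]
By~\eqref{u_bounds}, $4\le\alpha\le C\xi_+^2$ and $4\le\beta\le C\xi_-^2$. Hence
$j\le\frac12$, and $[\chi]\le Cj$ by Lemma~\ref{lem_chi}. The function
$F(S)=S+\log(\alpha/\beta)$ satisfies
\[
F'=1-j\in[\tfrac12,1]\;,\qquad
F''+F'^2-F'\le\beta^{-2}-j(1-j)\le-j/4\;.
\]
For $0<\kappa<1$, define
\[
\widetilde V=\sigma^{-\kappa}\exp\bigl\{F(S)-F(\log\eps)+\kappa\chi\bigr\}\;,
\qquad V=\widetilde V(\cdot,0)\;.
\]
The difference $F(S)-F(\log\eps)$ is nonnegative, at most $S-\log\eps$, and at
least $S-\log\eps-C\logs$. Also $\e^{\chi(r,0)}/\sigma$ is comparable to
$\xi_-/(\sigma\xi_+)$, which lies between $c\xi_-$ and $C\xi_-^2$. This proves the
last two statements in~\eqref{V_bounds}.

Since $\cL S\le\mu-\frac12[S]$, Young's inequality gives
\begin{align*}
\frac{\cL\widetilde V}{\widetilde V}
&\le\mu+\tfrac12(F''+F'^2-F')[S]+\kappa F'[S,\chi]+\kappa\cL\chi
+\tfrac12\kappa^2[\chi]\\
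&\le\mu+\kappa\cL\chi+\kappa^2\Bigl(\frac2j+\frac12\Bigr)[\chi]
\;\le\;\mu+\kappa\cL\chi+C\kappa^2\;.
\end{align*}
By Lemma~\ref{lem_chi}, for a small fixed $\kappa$ the right-hand side is bounded
above, and negative outside $\{\xi_-\le C\}$. On this set $\widetilde V\le C$ as
long as $\ph\le1$. Thus $\cL\widetilde V\le C$ on $\{\ph<1\}$. Optional stopping
for $\ph_t$ and~(H2) give $\EE^{r,0}[\tau_1\wedge\tau]\le C$. As
$\widetilde V(\cdot,1)=\e^{\kappa c_1}V$, Dynkin's formula and Fatou's lemma yield
$\e^{\kappa c_1}KV\le V+C$.
\end{proof}

\subsection{The principal eigenvalue and the spectral gap}

We equip the bounded measurable functions on $(-L,1)$ with the norm
$\|\psi\|=\sup|\psi|/V$, and use the same symbol for operator norms.

\begin{prop}[Uniform spectral gap]
\label{prop_gap}
The kernel $K$ has a simple eigenvalue $\lambda_0$, with right eigenfunction
$\phi_0$ and left eigenmeasure $\pi_0$, a probability measure, such that
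\begin{gather}
\label{gap}
\|K^n\psi-\lambda_0^n\pi_0(\psi)\phi_0\|\le C\e^{-cn}\|\psi\|\;,\qquad
\|\phi_0-1\|\le\sigma^{-C}\eps\;,\qquad\pi_0(V)\le C\;,\\
\label{lambda0}
\sigma^7\eps\le1-\lambda_0\le\sigma^{-C}\eps\;.
\end{gather}
If $v\ge0$ solves $\cL v=0$ or $\cL v=\mu v$ in $\cS$, and $|r_0+1|\le\rho_1/2$,
then
\begin{equation}
\label{harnack_pi}
v(r_0,1)\le\e^{C\xi_-(r_0)^2}\,\pi_0\bigl(v(\cdot,0)\bigr)\;.
\end{equation}
\end{prop}

\begin{proof}
Send the killed mass back to the stable orbit, that is, consider the stochastic
kernel $\bar K\psi=K\psi+(1-K1)\,\psi(-1)$. Since
$1-K1\le\PP^{\cdot,0}\{\ph_\tau\le1\}$, \eqref{u_compare} and~\eqref{V_bounds}
give
\[
\bar KV\le\e^{-c}V+C\;,\qquad \nu:=\|K-\bar K\|\le\sigma^{-C}\eps\to0\;.
\]
For a Borel set $E$, let $v_E(x)$ be the probability, starting from $x$ with
$\ph<1$, that $r_{\tau_1}\in E$, where we set $r_{\tau_1}=-1$ if
$\tau\le\tau_1$. This function is harmonic in $\{\ph<1\}$, so
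Lemma~\ref{lem_harnack} yields
\[
\bar K(r,E)=v_E(r,0)\ge\e^{-CM^2}v_E(-1,\tfrac12)
\qquad\text{whenever }\xi_-(r)\le M\;.
\]
Here $E\mapsto v_E(-1,\frac12)$ is a probability measure. Each sublevel set of
$V$ is contained in some $\{\xi_-\le M\}$, with $M$ independent of $\sigma$.
Harris' theorem~(A4) thus gives $\|\bar K^n-\bar\Pi\|\le C\e^{-2c_2n}$, where
$\bar\Pi$ integrates against the invariant measure, $\|\bar\Pi\|\le C$, and
$c_2>0$ does not depend on $\sigma$.

Consequently the resolvent
$(\lambda-\bar K)^{-1}=\bar\Pi/(\lambda-1)+\sum_{n\ge0}\lambda^{-n-1}(\bar K^n-\bar\Pi)$
is bounded, uniformly in $\sigma$, on the set where $|\lambda|\ge\e^{-c_2}$ and
$|\lambda-1|\ge(1-\e^{-c_2})/2$. By the Neumann series, the resolvent of $K$
exists there and differs from it by $\cO(\nu)$. Integrating over the two boundary
circles, we obtain a spectral projection $\Pi=\bar\Pi+\cO(\nu)$ of $K$,
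necessarily of rank one, and an eigenvalue $\lambda_0=1+\cO(\nu)$, such that
$K^n=\lambda_0^n\Pi+\cO(\e^{-c_2n})$. This eigenvalue is real because $K$ is.
Hence $\Pi=\lim\lambda_0^{-n}K^n$ is a nonnegative kernel of rank one,
$\Pi\psi=\pi_0(\psi)\phi_0$, with $\pi_0$ a probability measure and
$\phi_0=\Pi1$. Evaluating $\Pi V$ at $-1$ bounds $\pi_0(V)$. This
proves~\eqref{gap} and the upper bound in~\eqref{lambda0}.

As $\pi_0(V)\le C$, there is a constant $M$ with
$\pi_0\{\xi_-\le M\}\ge\frac12$. Averaging Lemma~\ref{lem_harnack} over starting
points $(r,0)$ in this set gives~\eqref{harnack_pi}. We apply it to $u$ with
$r_0=-1$, and use~\eqref{u_compare} with $n=\lceil\sigma^{-6}\rceil$, to get
\[
c\,\eps\le\pi_0\bigl(u(\cdot,0)\bigr)\le1-\lambda_0^n+\e^{-c\mu n}
\le n(1-\lambda_0)+\e^{-c/\sigma^3}\;.
\]
The last term is negligible compared with $\eps$, and the lower bound
in~\eqref{lambda0} follows.
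\end{proof}

\section{Distribution of exit locations}
\label{sec_el}

We now use Assumption~\ref{ass_conf}. With it, Lemma~\ref{lem_u}
and~\eqref{lambda0} prove~\eqref{main_rate}.

\subsection{The wrapped distribution}
\label{ssec_wrap}

\begin{prop}[Wrapped exit law]
\label{prop_wrap}
Suppose that the initial radius tends to $-1$ in probability as $\sigma\to0$.
Then $\PP\{r_\tau=1\}\to1$, and $\theta(\ph_\tau)-\logs$ modulo $\Lambda$
converges in distribution to the law with density
$\sum_{n\in\Z}A(x+n\Lambda)$.
\end{prop}

\begin{proof}
Let $Z=\e^{\ii k(\theta(\ph_\tau)-\logs)}1_{\{r_\tau=1\}}$. It suffices to show
that $\EE[Z]\to\hat A(k)$ for each $k\in(2\pi/\Lambda)\Z$. Fix a small $\delta$,
and let
\[
F=\bigl\{(1-\delta,\ph)\colon
\operatorname{dist}(\log\Xi(\ph),\Lambda\Z)\ge\sqrt\delta\,\bigr\}\;.
\]
By Lemma~\ref{lem_phase}, this compact subset of the annulus does not meet
$\gamma_\infty$. By Lemma~\ref{lem_min} and Assumption~\ref{ass_conf}, there is
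$a>0$ such that $U_-+U_+\ge H+a$ on $F$, and $H_L\ge H+a$.

Call an attempt \emph{bad} if it ends on $\{r=-L\}$, or if it first reaches
$\{r=1-\delta\}$ in $F$ and ends on $\{r=1\}$. Cover $F$ by finitely many closed
subsets of diameter at most $\rho$, and apply Lemma~\ref{lem_exc}(a) and~(b) to
each, with the strong Markov property in between. Together with part~(c), this
shows that an attempt is bad with probability at most
$\e^{-(H+a-C\rho)/\sigma^2}$, while it ends on $\{r=1\}$ with probability at least
$\e^{-(H+C\rho)/\sigma^2}$. Choose $\rho$ so small that the ratio tends to $0$.

At points of $\{r=1-\delta\}$ outside $F$, we have
$\Xi^{\ii k}=1+\cO(\sqrt\delta)$. Let $\mathcal E$ be the event that the first
attempt ends at time $\tau$. The strong Markov property on $\{r=1-\delta\}$ and
Proposition~\ref{prop_local} give, for all $x\in B$,
\[
\bigl|\EE^x[Z-\hat A(k);\,\mathcal E]\bigr|\le C\delta^{1/7}\,\PP^x(\mathcal E)\;.
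\]
Every attempt starts in $B$, and exactly one ends at time $\tau$. Summing over the
attempts yields $|\EE^x[Z]-\hat A(k)|\le C\delta^{1/7}$ for $x\in B$. Now let
$\sigma\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The angles with $\theta(\ph)/\Lambda\in[t,t+\Delta]$ form an interval of length
less than $1$. Write it as $n+J$, with $J\subset(0,2]$ and an integer
$n=t+\cO(1)$. For $j\in\Z$, let
\[
v_j(x)=\PP^x\{r_\tau=1,\ \ph_\tau\in j+J\}\;,\qquad\psi_j=v_j(\cdot,0)\;.
\]
We have to estimate $\psi_n(r_0)$. The strong Markov property at $\tau_1$ shows
that $\psi_{j+1}\ge K\psi_j$, with equality for $j\ge0$. Hence
\begin{equation}
\label{geom}
\pi_0(\psi_j)\le\lambda_0^j\,\pi_0(\psi_0)\quad\text{for all }j\in\Z\;,
\qquad\text{with equality for }j\ge0\;.
\end{equation}

\emph{Step 1: Starting in $\pi_0$.} Both $\psi_0$ and $\sum_{j<0}\psi_j$ are at
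most $\PP^{\cdot,0}\{\ph_\tau\le2\}$. By~\eqref{u_compare} and~\eqref{V_bounds},
their norms are at most $\sigma^{-C}\eps$. In particular
$\sum_{j<0}\pi_0(\psi_j)\to0$. Since $\pi_0(\xi_-^\kappa)\le C$,
Proposition~\ref{prop_wrap} applies to $\pi_0$. Its limit law has a density, so
the convergence is uniform over arcs. Summing~\eqref{geom} over $j\ge0$, we obtain
\begin{equation}
\label{from_pi}
\frac{\pi_0(\psi_0)}{1-\lambda_0}=\sum_{j\in\Z}\pi_0(\psi_j)+o(1)
=\Lambda\int_t^{t+\Delta}Q_\Lambda\Bigl(\frac{\logs}{\Lambda}-s\Bigr)\dd s+o(1)\;,
\end{equation}
uniformly in $t$. The integral is at least $c\Delta$, so the error is also $o(1)$
in relative terms. As $\lambda_0^n=\lambda_0^t(1+o(1))$, the main term
in~\eqref{main} equals $\lambda_0^n\pi_0(\psi_0)(1+o(1))$.

\emph{Step 2: Forgetting the initial condition.} Let $n\ge0$, so that
$\psi_n=K^n\psi_0$. By~\eqref{lambda0} and~\eqref{from_pi},
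$\|\psi_0\|\le\sigma^{-C}\eps\le\sigma^{-C-8}\pi_0(\psi_0)$. Since
$\lambda_0\to1$, \eqref{gap} and~\eqref{V_bounds} give
\[
\frac{\psi_n(r_0)}{\lambda_0^n\pi_0(\psi_0)}
=1+\cO\bigl(\sigma^{-C}\eps\,\e^{C\xi_-(r_0)^2}\bigr)
+\cO\bigl(\sigma^{-C}\e^{-cn}\e^{C\xi_-(r_0)^2}\bigr)\;.
\]
The first error term is $o(1)$ for $|r_0+1|\le\rho_0$ if $\rho_0\le\rho_1/2$ is
small enough, because $\eps=\e^{-(H+o(1))/\sigma^2}$.

\emph{Step 3: The transient regime.} For every $n\in\Z$, periodicity,
\eqref{harnack_pi} and~\eqref{geom} give
\[
\psi_n(r_0)=v_{n+1}(r_0,1)\le\e^{C\xi_-(r_0)^2}\lambda_0^{n+1}\pi_0(\psi_0)\;.
\]
We use Step~2 when $\sigma^{-C}\e^{-cn}\le1$, and Step~3 otherwise. Since
$\xi_-(r_0)^2\le2+2(r_0+1)^2/\sigma^2$, this proves~\eqref{main}
and~\eqref{main_R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_BG}]
By Lemma~\ref{lem_phase},
$\theta_\delta-\theta=-\log\Xi(s^*)=\Lambda j+\cO(\delta)$ for an integer $j$
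independent of $\sigma$. Apply Theorem~\ref{thm_main} with $t$ replaced by
$t-j+\cO(\delta)$. This changes $\lambda_0^t$ by a factor $1+o(1)$. Since
$Q_\Lambda$ is smooth, positive and periodic, the integral equals
$\Delta Q_\Lambda(\logs/\Lambda-t+\cO(\delta))(1+\cO(\Delta))$. The terms $o(1)$
are at most $\delta$ for $\sigma<\sigma_0(\delta,\Delta)$. Finally,
\[
\min\{1,\sigma^{-C}\e^{-ct}\}\le(\sigma^{-C}\e^{-ct})^{1/\logs}
=\e^C\e^{-ct/\logs}\;,
\]
and the shift of $t$ changes the right-hand side by a factor $1+o(1)$.
\end{proof}

\appendix
\section{Standard results used in the proof}

We extend the coefficients of~\eqref{sde} periodically in $\ph$ to the whole
plane, keeping them bounded and uniformly elliptic, and keeping $f$ and $g$
Lipschitz.

\begin{itemize}
\item[(A1)] {\bf Dirichlet problem}
(\cite[Theorem~9.1, Corollary~9.18]{GT}, \cite[Section~2.10]{Kry}). Let $T$ be the
exit time from an annulus, strip or half-strip, let $\phi$ be bounded and
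measurable, and let $\mu\ge0$. Then $v(x)=\EE^x[\e^{-\mu T}\phi(X_T)]$ belongs to
$W^{2,p}_{\rm loc}$ for all $p<\infty$ and solves $\cL v=\mu v$ almost everywhere.
If $\phi$ is continuous, $v$ attains the boundary values $\phi$. It\^o's formula
holds for functions of this class. If such a function is continuous on a closed
annulus, satisfies $\cL v\ge\mu v$ inside and $v\le0$ on the boundary, then
$v\le0$.

\item[(A2)] {\bf Large deviations} (\cite[Section~5.3]{FW},
\cite[Theorem~5.6.12]{DZ}). Let $x_\sigma\to x$. For closed sets $F$ and open sets
$O$ in $C([0,T],\R^2)$,
\[
\limsup_{\sigma\to0}\sigma^2\log\PP^{x_\sigma}\{X\in F\}\le-\inf_FI\;,\qquad
\liminf_{\sigma\to0}\sigma^2\log\PP^{x_\sigma}\{X\in O\}\ge-\inf_OI\;,
\]
where the infima run over paths starting in $x$. Uniformity over compact sets of
starting points follows by taking subsequences. The terms $\cO(\sigma^2)$
in~\eqref{sde} play no role, since by~\cite[Lemma~5.6.18]{DZ} dropping them gives
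an exponentially equivalent process.

\item[(A3)] {\bf Parabolic Harnack inequality} (Krylov and Safonov~\cite{KS}).
Let $v\ge0$ be a continuous strong solution of
$\partial_tv+a:\nabla^2v+b\cdot\nabla v-qv=0$ on $[0,2)\times\{|y|<1\}$, with
bounded measurable coefficients, $a$ uniformly elliptic and $q\ge0$. Then
$v(1,0)\le Cv(0,0)$, where $C$ depends only on the ellipticity constants and the
bounds on the coefficients.

\item[(A4)] {\bf Harris' theorem} (Hairer and
Mattingly~\cite[Theorems~1.2 and~1.3]{HM}). Let $P$ be a stochastic kernel and
$V\ge0$ a function with $PV\le\gamma V+b$, where $\gamma<1$. Suppose that for some
$R>2b/(1-\gamma)$, some $\alpha>0$ and some probability measure $m$, one has
$P(x,\cdot)\ge\alpha m$ whenever $V(x)\le R$. Then $P$ has a unique invariant
probability measure $\pi$, $\pi(V)\le b/(1-\gamma)$, and
\[
\sup\frac{|P^n\psi-\pi(\psi)|}{1+V}\le C\e^{-cn}\sup\frac{|\psi|}{1+V}\;,
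\]
where $c,C>0$ depend only on $\gamma$, $b$, $R$ and $\alpha$.
\end{itemize}

\end{document}
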